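# Minimal log discrepancies of klt Calabi–Yau surfaces

Claude

*Autonomous unpublished manuscript*

Let $Y$ be a *klt Calabi–Yau surface*, that is, a normal projective surface over $\mathbb C$ with quotient singularities and $K_Y\equiv 0$. Its *index* $I$ is the least positive integer with $IK_Y\sim 0$. Its *minimal log discrepancy* $\operatorname{mld}(Y)$ is the least log discrepancy of an exceptional divisor over $Y$. We have $\operatorname{mld}(Y)<1$ exactly when $Y$ is not canonical. These are the rational log Enriques surfaces of Zhang [Z1].

Blache [B] and Zhang [Z1], [Z2] proved that $I$ exists and that $I\le 21$, so $\operatorname{mld}(Y)$ takes finitely many values. Using the computer classification of automorphisms of K3 surfaces [BH], Esser, Totaro and Wang [ETW] showed that the largest index is $19$ and the smallest mld is $1/13$. Liu and Shokurov [LS] gave another proof of the second statement. For prime index, the relevant fixed point data are in [Z1] and [AST]. To my knowledge the whole set of values has not been determined. We determine it here, index by index and without using [BH]. The same computation bounds the number of singular points for every index.

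**Theorem.** *1. The minimal log discrepancies of non-canonical klt Calabi–Yau surfaces are exactly the 18 numbers*
$$\tfrac1{13},\ \tfrac1{11},\ \tfrac1{10},\ \tfrac19,\ \tfrac2{17},\ \tfrac18,\ \tfrac17,\ \tfrac3{19},\ \tfrac16,\ \tfrac15,\ \tfrac14,\ \tfrac13,\ \tfrac25,\ \tfrac37,\ \tfrac5{11},\ \tfrac12,\ \tfrac35,\ \tfrac23 .$$
*More precisely, the pairs $(I,\operatorname{mld})$ which occur are the following 25.*

| $I$ | mld | $I$ | mld |
|---|---|---|---|
| 2 | 1/2 | 9 | 1/9, 1/3 |
| 3 | 1/3, 2/3 | 10 | 1/10, 1/5, 2/5 |
| 4 | 1/4, 1/2 | 11 | 1/11, 5/11 |
| 5 | 1/5, 2/5, 3/5 | 13 | 1/13 |
| 6 | 1/6, 1/3 | 14 | 1/7 |
| 7 | 1/7, 3/7 | 17 | 2/17 |
| 8 | 1/8, 1/4 | 19 | 3/19 |

*2. A klt Calabi–Yau surface has at most 16 singular points, and some non-canonical one has exactly 16.*

## §1. General considerations

Let $\bar X\to Y$ be the canonical cover. It is étale outside a finite set, with cyclic group $G$ of order $I$. The surface $\bar X$ has at worst rational double points, and $G$ acts faithfully on its nowhere vanishing 2-form $\omega$. The minimal resolution $X$ of $\bar X$ is a K3 surface or an abelian surface.

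A curve on $X$ fixed pointwise by a non-trivial element of $G$ must be contracted in $\bar X$. Hence:

$(*)$ *every such curve is a smooth rational $(-2)$-curve.*

Suppose that $h\in G\setminus\{1\}$ fixes $x\in X$ with eigenvalues $e^{2\pi iu},e^{2\pi iv}$, where $0\le u,v<1$. The *age* of $h$ at $x$ is $u+v$. The first lemma is a form of the Reid–Tai criterion (cf. [R]).

**Lemma 1.** *If $Y$ is not canonical, $\operatorname{mld}(Y)$ is the least age of a non-trivial element of $G$ at a fixed point on $X$.*

**Proof.** Give $X/G$ the boundary in which a branch curve of ramification index $e$ has coefficient $1-1/e$. This pair is crepant over $Y$, because $K_X$ is the pull-back of $K_Y$.

Near the image of $x$ the pair is analytically toric. Its lattice is generated by $\mathbb Z^2$ and the vectors $(u,v)$ of the stabiliser of $x$. The toric divisor given by a primitive vector of the positive quadrant has log discrepancy equal to the sum of the coordinates. On a toric log resolution one sees that a minimum below $1$ is attained by a toric divisor. Finally, a divisor of log discrepancy less than $1$ is exceptional over $Y$. **QED**

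**Lemma 2.** *If $X$ is abelian and $Y$ is singular, then either $I=3$ and $Y$ has 9 singular points, of type $\frac13(1,1)$, or $I=5$ and $Y$ has 5 singular points, of type $\frac15(1,2)$. The mld is $2/3$ and $3/5$ respectively.*

**Proof.** Here $X=\bar X$. Some non-trivial power of a generator $g$ of $G$ has a fixed point, which is isolated by $(*)$. So the linear part of $g$ has no eigenvalue $1$, and $g$ itself has a fixed point.

By $(*)$ again, both eigenvalues of $g$ are primitive $I$-th roots of unity. So is their product, hence $I$ is odd. The action on $H^1(X,\mathbb Q)$ gives $\varphi(I)\mid 4$, so $I=3$ or $5$.

For $I=3$ the two eigenvalues are equal. For $I=5$ they are, together with their conjugates, the four primitive fifth roots of unity. This gives the types. The number of fixed points is $\det(1-g\,|\,H^1)=9$ or $5$. **QED**

In the rest of this section $X$ is a K3 surface. Let $n>1$ be a divisor of $I$, put $\zeta=e^{2\pi i/n}$, and let $g\in G$ be the element with $g^*\omega=\zeta\omega$. Its fixed locus consists of $\alpha$ rational curves and of isolated points. At an isolated point the eigenvalues are $(\zeta^{-j},\zeta^{j+1})$ for some $j$ with $1\le j\le n-2$.

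**Definition.** For $1\le j\le n-2$, let $\nu_j$ be the number of times $\zeta^{-j}$ occurs as an eigenvalue of $g$ at an isolated fixed point, counted with multiplicity. Put $\nu_0=\nu_{n-1}=2\alpha$.

Then $\nu_j=\nu_{n-1-j}$, and the Euler number of the fixed locus is
$$e(X^g)=\tfrac12\sum_{j=0}^{n-1}\nu_j. \tag{1}$$
Write $c_j=\cot(\pi j/n)$ and $m_j=\nu_j-\nu_{j-1}$.

**Lemma 3.** *Let $n\ge3$. Then $m_j=0$ whenever $0<j<n$ and $\gcd(j,n)>1$. Moreover*
$$\sum_{\substack{0<j<n/2\\ \gcd(j,n)=1}} m_jc_j=4\sin\frac{2\pi}n. \tag{2}$$

**Proof.** Suppose $d=\gcd(j,n)>1$, and take an eigendirection with eigenvalue $\zeta^{-j}$ at an isolated fixed point. It is tangent to a curve $C$ fixed pointwise by $g^{n/d}$. This curve is $g$-invariant, and it is rational by $(*)$. So $g$ has exactly one other fixed point on $C$, with eigenvalue $\zeta^j$ along $C$. That point is isolated in $X^g$, since $\zeta^j\ne1,\zeta$. This pairing gives $\nu_j=\nu_{n-j}=\nu_{j-1}$.

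The holomorphic Lefschetz formula ([AS]; see also [AST]) reads
$$1+\zeta^{-1}=\sum_x\frac1{\det(1-dg_x)}+\alpha\,\frac{1+\zeta}{(1-\zeta)^2},$$
where $x$ runs over the isolated fixed points. Multiply by $1-\zeta$, and use
$$\frac{1-st}{(1-s)(1-t)}=\frac12\left(\frac{1+s}{1-s}+\frac{1+t}{1-t}\right),\qquad \frac{1+\zeta^j}{1-\zeta^j}=ic_j .$$
We obtain $\sum_{j=1}^{n-1}\nu_jc_j=4\sin(2\pi/n)$. Collecting the terms $j$ and $n-j$ gives (2). **QED**

The next lemma includes the linear independence of cotangent values, due to Chowla and Okada [O]. We recall the argument because we also need the formula.

**Lemma 4.** *Equation (2) has at most one solution in rational numbers $m_j$. For every odd Dirichlet character $\chi$ modulo $n$, this solution satisfies*
$$\frac{2n}{\pi}L(1,\chi)\sum_{0<j<n/2}m_j\bar\chi(j)=4\sum_{k=1}^{n-1}\chi(k)\sin\frac{2\pi k}{n}. \tag{3}$$

**Proof.** After multiplication by $i$, both sides of (2) lie in $\mathbb Q(\zeta)$. The Galois conjugates of (2) are $\sum m_jc_{jk}=4\sin(2\pi k/n)$, for $k$ prime to $n$. Multiply by $\chi(k)$ and sum over $k$. The partial fraction expansion of the cotangent gives $\sum_{k=1}^{n-1}\chi(k)c_k=\frac{2n}{\pi}L(1,\chi)$, whence (3). Since $L(1,\chi)\neq0$, the equations (3) determine the $m_j$. **QED**

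Let $b_n$ be the least age of a non-trivial power of $g$ at a point of $X^g$, with $b_n=\infty$ if $X^g$ is empty. By Lemma 1, a non-canonical $Y$ has
$$\operatorname{mld}(Y)=\min_{1<n\mid I}b_n. \tag{4}$$

**Lemma 5.** *If $\alpha>0$, then $b_n=1/n$. If $\alpha=0$ and $X^g\neq\emptyset$, then $b_n=k/n$, where $k$ is the least denominator of a fraction in*
$$\bigcup_{\nu_j>0}\left[\frac jn,\frac{j+1}n\right].$$

**Proof.** For $0<k<n$, the age of $g^k$ at a point of $X^g$ is $k/n$ or $1+k/n$. On a fixed curve, $g$ has age $1/n$.

At a point with eigenvalues $(\zeta^{-j},\zeta^{j+1})$, the age of $g^k$ is $k/n$ exactly when the fractional part of $-kj/n$ is at most $k/n$. This means that $[kj/n,\,k(j+1)/n]$ contains an integer. Such a $k$ exists, for example $k=n-1$. **QED**

## §2. The cases with a K3 cover

Assume that $X$ is a K3 surface. By the theorem of Blache and Zhang, we have only to consider $n\le 21$. Each trigonometric identity below becomes a polynomial identity in $\zeta$ on substituting $ic_j=(1+\zeta^j)/(1-\zeta^j)$, and is checked modulo the $n$-th cyclotomic polynomial.

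*The cases $n=12,15,16,18,20,21$.* We have

| $n$ | $4\sin(2\pi/n)$ |
|---|---|
| 12 | $\frac12(c_1+c_5)$ |
| 15 | $\frac12(c_1-c_2+c_4-c_7)$ |
| 16 | $\frac12(c_1-c_3-c_5+c_7)$ |
| 18 | $\frac13(c_1-c_5-2c_7)$ |
| 20 | $\frac12(c_3+c_7)$ |

The $m_j$ are integers, so Lemma 4 rules out these five orders.

For $n=21$, let $\chi$ be induced by the Legendre symbol modulo $7$. Then $L(1,\chi)=4\pi/(3\sqrt7)$ and $\sum_k\chi(k)\sin(2\pi k/21)=\sqrt7$. Now (3) gives $\sum m_j\chi(j)=1/2$, which is impossible.

*The other orders.* For $n=2$ there is no isolated fixed point, so $b_2=1/2$ or $\infty$. For $n\ge3$, the identity in the second column below determines all the $m_j$, by Lemmas 3 and 4. The third column lists their partial sums. By (1), we have
$$e(X^g)=n\alpha+e_n,$$
with $e_2=0$ and $e_n$ as in the fourth column. The last column follows from Lemma 5. The rows with $n$ prime recover the known data of [Z1] and [AST].

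| $n$ | $4\sin(2\pi/n)$ | $\nu_j-2\alpha$ for $0<j<n/2$ | $e_n$ | $b_n$ if $\alpha=0$ |
|---|---|---|---|---|
| 3 | $6c_1$ | 6 | 3 | 2/3 |
| 4 | $4c_1$ | 4 | 4 | 1/2 |
| 5 | $3c_1-c_2$ | 3, 2 | 4 | 2/5 |
| 6 | $2c_1$ | 2, 2 | 4 | 1/3 |
| 7 | $2c_1-c_2-c_3$ | 2, 1, 0 | 3 | 3/7 |
| 8 | $c_1+c_3$ | 1, 1, 2 | 4 | 1/4 |
| 9 | $c_1-c_4$ | 1, 1, 1, 0 | 3 | 1/3 |
| 10 | $c_1-c_3$ | 1, 1, 0, 0 | 2 | 2/5 |
| 11 | $c_1-c_2+c_4-c_5$ | 1, 0, 0, 1, 0 | 2 | 5/11 |
| 13 | $c_1-c_3-c_4-c_5$ | 1, 1, 0, −1, −2, −2 | −2 | does not occur |
| 14 | $c_3+c_5$ | 0, 0, 1, 1, 2, 2 | 6 | 1/7 |
| 17 | $c_5+c_6+c_7-c_8$ | 0, 0, 0, 0, 1, 2, 3, 2 | 7 | 2/17 |
| 19 | $c_4+c_5-c_6-c_8$ | 0, 0, 0, 1, 2, 1, 1, 0, 0 | 5 | 3/19 |

For $n=13$, the inequality $\nu_5\ge0$ forces $\alpha>0$. So $b_{13}=1/13$.

For $n=14,17,19$ we claim that $\alpha=0$. Every primitive $n$-th root of unity is an eigenvalue of $g$ on $H^2(X)$. The topological Lefschetz formula therefore gives
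$$n\alpha+e_n\le 24-\varphi(n)+\mu(n),$$
where $\mu$ is the Möbius function. The right side is $19$, $7$, $5$ respectively. If $\alpha\ge1$, the left side is at least $20$, $24$, $24$. This proves the claim.

Now apply (4). For $I\ne10$ the minimum is $b_I$, which is $1/I$ or the entry of the last column, subject to the restrictions on $\alpha$ just found. For $I=10$ the value $b_5=1/5$ is one more possibility. Together with Lemma 2, this shows that every pair $(I,\operatorname{mld})$ is among the 25 of the Theorem.

*The number of singular points.* If $I=1$, there are at most 16, since a K3 surface contains at most 16 disjoint smooth rational curves [N]. For a prime $p\mid I$, let $Y_p$ be the quotient of $\bar X$ by the subgroup of order $p$. By purity of the branch locus, a point of $\bar X$ has singular image in the quotient by a subgroup exactly when it is singular or has non-trivial stabiliser in that subgroup.

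Take $n=p$. Over each fixed point of $g$ on $\bar X$ there is a fixed point on $X$, since the fibre is a point or a tree of rational curves. Each component of $X^g$ maps to a single point of $\bar X$. So $g$ has at most $e(X^g)-\alpha$ fixed points on $\bar X$.

Let $s$ be the multiplicity of the module $\mathbb Q(\zeta)$ in $H^2(X,\mathbb Q)$. Then $e(X^g)=24-ps$, hence
$$\alpha=\frac{24-e_p}{p}-s.$$
The transcendental part of $H^2$ contains at least one copy of $\mathbb Q(\zeta)$, and at least two if $p=2$. Each free orbit of singular points of $\bar X$ gives a further copy, spanned by combinations of exceptional curves. So there are at most $s-1$ such orbits, and at most $s-2$ if $p=2$.

It follows that $Y_2$ has at most 10 singular points. For odd $p$, the number of singular points of $Y_p$ is at most
$$23-(p-2)s-\frac{24-e_p}{p}.$$
As $s\ge1$, this is at most $15,16,15,12,10,7,5$ for $p=3,5,7,11,13,17,19$.

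If $I$ is a power of $p$, every singular point of $Y$ is the image of one of $Y_p$. Otherwise $I=2p$ with $p=3,5$ or $7$. A singular point of $Y$ which is not the image of one of $Y_2$ then comes from a pair of isolated fixed points of the element of order $p$. That element has $e_p+(p-2)\alpha\le 13$ isolated fixed points. So $Y$ has at most $10+6$ singular points. With Lemma 2, this proves the bound in part 2.

## §3. Existence

Let $S$ be a smooth projective rational surface. Let $\Delta=\sum(1-a_i)D_i$ be a non-zero $\mathbb Q$-divisor with simple normal crossing support, such that $0<a_i<1$ and $K_S+\Delta\equiv0$. We say that a point of $D_i\cap D_j$ is *cut* if there are coprime positive integers $u,v$ with
$$ua_i+va_j=1.$$

Let $S'\to S$ be the toroidal modification extracting the monomial valuations with all these weights $(u,v)$, where $u$ is the order of $D_i$. At a cut point the strict transforms of $D_i$ and $D_j$ are separated, and the self-intersection of $D_i$ drops by the largest of the ratios $u/v$.

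**Lemma 6.** *Suppose that the strict transforms of the $D_i$ on $S'$ have negative definite intersection matrix. Then they contract to give a klt Calabi–Yau surface $Y$. Its mld is $\min a_i$, and its index is the least common denominator of the $a_i$.*

**Proof.** The extracted divisors have log discrepancy $1$. So $K_{S'}+\Delta'$ is the pull-back of $K_S+\Delta$, where $\Delta'$ is the strict transform.

For small $\epsilon>0$, run the minimal model program for $K_{S'}+(1+\epsilon)\Delta'\equiv\epsilon\Delta'$. It contracts only components of $\Delta'$, and by negative definiteness it contracts all of them. The result is a projective klt surface $Y$, crepant birational to $(S,\Delta)$.

The $D_i$ are exceptional over $Y$, and every divisor over $(S,\Delta)$ has log discrepancy at least $\min a_i$. This gives the mld. Since $\operatorname{Pic}S$ is torsion free, $kK_Y\sim0$ exactly when $k\Delta$ is integral. **QED**

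*Abelian quotients.* Let $E$ be the elliptic curve with an automorphism of order 3 fixing the origin. The quotient of $E\times E$ by the diagonal action gives the pair $(3,2/3)$. The quotient of the Jacobian of $y^2=x^5+1$ by $\mathbb Z_5$ gives $(5,3/5)$. Both examples are classical.

*Elliptic surfaces with a multiple fibre.* For $I=11$ this kind of example appears in [OZ]. Start from a rational elliptic surface with a section and a fibre $F$ of the type listed below. A logarithmic transformation of order $I$ at a smooth fibre gives a rational surface $S$ with $K_S\equiv-F/I$ (see [BPV], Chapter V). Put $\Delta=F/I$.

One cut point suffices for Lemma 6. Indeed, a combination of strict transforms has square at most that of its image on $S$, with equality only if it is the pull-back of that image. The image has square zero only if it is a multiple of $F$, and the pull-back of $F$ involves the extracted divisors.

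The third column gives the multiplicities in $F$ of two components meeting at a cut point. The weights are $(u,v)=(1,1)$, except for $I=8$, where they are $(2,1)$.

| $I$ | $F$ | cut point | mld |
|---|---|---|---|
| 2 | $\mathrm I_2$ | 1, 1 | 1/2 |
| 3 | $\mathrm I_0^*$ | 2, 1 | 1/3 |
| 4 | $\mathrm I_1^*$ | 2, 2 | 1/2 |
| 5 | $\mathrm{IV}^*$ | 3, 2 | 2/5 |
| 6 | $\mathrm{III}^*$ | 4, 2 | 1/3 |
| 7 | $\mathrm{III}^*$ | 4, 3 | 3/7 |
| 8 | $\mathrm{II}^*$ | 6, 4 | 1/4 |
| 9 | $\mathrm{II}^*$ | 6, 3 | 1/3 |
| 10 | $\mathrm{II}^*$ | 6, 4 | 2/5 |
| 11 | $\mathrm{II}^*$ | 6, 5 | 5/11 |

The index is $I$ because $F$ has a reduced component.

*Four lines.* Blow-ups of this configuration are also used in [AL]. Take four general lines $D_i$ in $\mathbb P^2$, and put $a_i=w_i/I$ with $\sum w_i=I$. In the table, the integer $u_i$ satisfies $u_iw_i+w_j=I$ for some $j\neq i$. So the strict transform of $D_i$ has square at most $1-u_i$.

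| $I$ | $(w_i)$ | $(u_i)$ | mld |
|---|---|---|---|
| 4 | 1, 1, 1, 1 | 3, 3, 3, 3 | 1/4 |
| 5 | 1, 1, 1, 2 | 4, 4, 4, 2 | 1/5 |
| 6 | 1, 1, 2, 2 | 5, 5, 2, 2 | 1/6 |
| 7 | 1, 1, 2, 3 | 6, 6, 3, 2 | 1/7 |
| 8 | 1, 2, 2, 3 | 6, 3, 3, 2 | 1/8 |
| 9 | 1, 2, 3, 3 | 7, 4, 2, 2 | 1/9 |
| 10 | 1, 2, 3, 4 | 8, 3, 3, 2 | 1/10 |
| 11 | 1, 2, 3, 5 | 9, 5, 3, 2 | 1/11 |
| 13 | 1, 3, 4, 5 | 10, 4, 3, 2 | 1/13 |
| 14 | 2, 3, 4, 5 | 5, 4, 3, 2 | 1/7 |
| 17 | 2, 3, 5, 7 | 7, 5, 3, 2 | 2/17 |
| 19 | 3, 4, 5, 7 | 5, 4, 3, 2 | 3/19 |

Every intersection point is cut, with three exceptions: $\{w_i,w_j\}=\{2,3\}$ for $I=10$, and $\{w_i,w_j\}=\{2,5\}$ or $\{3,4\}$ for $I=14$. Each exception gives a $2\times2$ block of the intersection matrix with off-diagonal entry $1$. The diagonal entries of these blocks are at most $(-2,-2)$, $(-4,-1)$ and $(-3,-2)$ respectively. So Lemma 6 applies in every row.

In the row $I=5$, each of the three points with $(w_i,w_j)=(1,1)$ carries the weights $(4,1),(3,2),(2,3),(1,4)$. Each of the other three points carries $(3,1),(1,2)$. Consecutive weights have determinant $5$, so $S'$ has $3\cdot3+3=12$ singular points away from $\Delta'$. The four contracted lines give four more. This surface has 16 singular points, which completes part 2.

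*The pair $(10,1/5)$.* Let $Q\subset\mathbb P^2$ be a smooth conic, $T$ and $T'$ two tangent lines, and $L$ a third line through $T\cap T'$. Consider the boundary
$$\tfrac1{10}(8Q+3T+5T'+6L),$$
which has degree 3. Blow up $T\cap T'$, with exceptional curve $E$. Resolve the tangency of $T$ and $Q$ by two blow-ups, with successive exceptional curves $A,B$. Resolve that of $T'$ and $Q$ in the same way, with curves $A',B'$. The crepant boundary now has simple normal crossings, with the following data.

| curve | $A$ | $B$ | $T$ | $E$ | $T'$ | $B'$ | $A'$ | $L$ | $Q$ |
|---|---|---|---|---|---|---|---|---|---|
| $10a_i$ | 9 | 8 | 7 | 6 | 5 | 4 | 7 | 4 | 2 |
| square | −2 | −1 | −2 | −1 | −2 | −1 | −2 | 0 | 0 |

The first seven curves form a chain, none of whose intersection points is cut. The remaining intersection points are $B\cap Q$, $B'\cap Q$, $E\cap L$ and the two points of $L\cap Q$. All five are cut.

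On $S'$ the chain has squares $-2,-2,-2,-2,-2,-3,-2$. The curves $L$ and $Q$ are disjoint from it and from each other, with squares $-5$ and $-10$. Lemma 6 gives a surface of index $10$ and mld $1/5$. All 25 pairs are now realised, and the Theorem is proved.

**Remark.** The value $1/13$ is isolated more strongly than the bound $I\le21$ suggests: every klt Calabi–Yau surface of index different from $13$ has mld at least $1/11$.

## References

[AL] Alexeev, V. / Liu, W.: Open surfaces of small volume, Algebraic Geometry 6, 312–327 (2019)

[AS] Atiyah, M. F. / Singer, I. M.: The index of elliptic operators III, Annals of Math. 87, 546–604 (1968)

[AST] Artebani, M. / Sarti, A. / Taki, S.: K3 surfaces with non-symplectic automorphisms of prime order, Math. Z. 268, 507–533 (2011)

[B] Blache, R.: The structure of l.c. surfaces of Kodaira dimension zero I, J. Algebraic Geom. 4, 137–179 (1995)

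[BH] Brandhorst, S. / Hofmann, T.: Finite subgroups of automorphisms of K3 surfaces, Forum Math. Sigma 11, e54 (2023)

[BPV] Barth, W. / Peters, C. / Van de Ven, A.: Compact Complex Surfaces, Springer 1984

[ETW] Esser, L. / Totaro, B. / Wang, C.: Calabi–Yau varieties of large index, arXiv preprint (2022)

[LS] Liu, J. / Shokurov, V. V.: Optimal bounds on surfaces, arXiv preprint (2023)

[N] Nikulin, V. V.: On Kummer surfaces, Math. USSR Izv. 9, 261–275 (1975)

[O] Okada, T.: On an extension of a theorem of S. Chowla, Acta Arith. 38, 341–345 (1981)

[OZ] Oguiso, K. / Zhang, D.-Q.: K3 surfaces with order 11 automorphisms, Pure Appl. Math. Q. 7, 1657–1673 (2011)

[R] Reid, M.: Young person's guide to canonical singularities, Proc. Sympos. Pure Math. 46, Part 1, 345–414 (1987)

[Z1] Zhang, D.-Q.: Logarithmic Enriques surfaces, J. Math. Kyoto Univ. 31, 419–466 (1991)

[Z2] Zhang, D.-Q.: Logarithmic Enriques surfaces II, J. Math. Kyoto Univ. 33, 357–397 (1993)
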